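\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\OO}{{\cal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{Contact surfaces and equations for three-divisible sets of cusps
in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y\subset\PP_3({\mathbb C})$ be a normal surface of degree $d$ with a
three-divisible set of $n\le 3d^3/32$ cusps. We show that the set comes
from a pair of surfaces of total degree $m\le 3d/4$, bound $n$ sharply
from below in terms of $m$ in this whole range, and give equations for $Y$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $Y\subset\PP_3$ be a normal surface of degree $d$, with equation $f=0$
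and plane section $H$. By a cusp we mean a singularity of type $A_2$. A
non-empty set of $n$ cusps on $Y$ is {\em weakly 3-divisible} if it is the
locus where some Weil divisor $D$ fails to be Cartier, and $3D$ is linearly
equivalent to a multiple of $H$. It is {\em 3-divisible} if we can take
$3D\sim0$, that is, if it is the branch locus of a cyclic triple cover.
The weak notion corresponds to the extended code of \cite{BR2}. We fix $D$
together with the set. Only the class of $\pm D$ modulo $H$ matters.

A 3-divisible set has $3$, $6$, at least $12$, at least $18$ points for
$d=3,4,5,6$ respectively, by Tan \cite{T} and Barth and Rams \cite{BR1}.
The main theorem of \cite{BR1} describes the surfaces of degree $4,5,6$
with a set of this smallest size. Together with a residual surface of
degree $6-d$, such a surface has an equation $s's''-s^3=0$ with cubics
$s',s''$, or else it is a sextic $l'l''h-g^3=0$ with $l',l''$ linear. These
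equations are applied in \cite{R} and \cite{BoR}. Examples of higher degree
are constructed in \cite{BR2}, and Endra{\ss} \cite{E} studied the
corresponding question for even sets of nodes in low degrees.

{\em Our purpose is to obtain contact surfaces and equations in every
degree, and not just for the smallest sets, but for all sets of up to
$3d^3/32$ cusps.} For comparison, Miyaoka's upper bound for the total
number of cusps is $d(d-1)^2/4$, see \cite{BR2}.

A {\em contact pair} consists of coprime square-free forms $p,q$, constants
allowed, such that on $Y$
$$\dv p-\dv q=3D'\quad\mbox{with}\quad D'\sim D+jH
\mbox{ for some }j\in{\mathbb Z}.$$
The surfaces $pq^2=0$ and $p^2q=0$ then have third order contact with $Y$.
Contact pairs exist: write $3D$ as the divisor of a quotient of forms, and
reduce the exponents of its irreducible factors modulo $3$ to $0,\pm1$. The
{\em contact degree} $m\geq1$ is the least value of $\deg p+\deg q$. In the
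theorems below $(p,q)$ is a contact pair of degrees $a,b$ with $a+b=m$.
Replacing $D$ by $-D$ if necessary, we take $a\geq b$.

\medskip\noindent
{\bf Theorem A.} {\em Every weakly 3-divisible set satisfies
$n\le\frac13md(d-1)$, and
$$\begin{array}{lll}
\mbox{\bf a)}& n\geq\frac13m(d-a)(d-b)\geq\frac13dm(d-m)
   &\mbox{if } m\le d/2,\\[1mm]
\mbox{\bf b)}& n\geq\frac1{12}dm(3d-2m)&\mbox{if } d/2\le m\le 3d/4,\\[1mm]
\mbox{\bf c)}& n>\frac3{32}d^3&\mbox{if } m>3d/4.
\end{array}$$
If $m<d/2$, in particular if $n<d^3/12$, then $D$ determines $p$ and $q$ up
to constant factors.}

\medskip\noindent
{\bf Theorem B.} {\em {\bf a)} If $m\le d/2$ and $n=\frac13m(d-a)(d-b)$,
then for suitable forms $u,v,g,h$
$$f=ph-g^3\quad(b=0),\qquad f=pu^3+qv^3+pqh\quad(b>0).$$

{\bf b)} If $d/2\le m\le3d/4$ and $n=\frac1{12}dm(3d-2m)$, then there are
forms $s',s''$ of degree $m$ and $s$ of degree $2m/3$ such that
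$s's''-s^3=0$ defines $Y$ together with a residual surface of degree
$2m-d$.

{\bf c)} In every case some equation $s's''-s^3=0$ with $s'=pq^2$ defines
$Y$ together with a residual surface of degree at most $3m-3$. If
$n\le3d^3/32$, then $\deg s'\le12n/d^2$, and the residual degree is at most
$24n/d^2-3$.}

\medskip\noindent
{\bf Theorem C.} {\em {\bf a)} The first bound in Theorem A~a) is attained
for all $a\geq b$ with $1\le a+b\le d/2$ such that either $b=0$ and $3|d$,
or $b>0$ and $a\equiv b\equiv d$ mod $3$.

{\bf b)} The bound in Theorem A~b) is attained whenever $2|d$, $3|m$ and
$d/2\le m\le3d/4$.

{\bf c)} For $4|d$, $d\geq12$, there is a 3-divisible set with $m>3d/4$ and
$n=\frac3{32}d^3+\frac32d$. So the constant $3/32$ cannot be increased.}

\medskip
Here are some consequences.

\begin{itemize}
\item The lower bounds $\frac13dm(d-m)$ and $\frac1{12}dm(3d-2m)$ agree at
$m=d/2$ and increase with $m$ in their ranges. Hence the possible sizes
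have about $\sqrt d$ gaps: if $i\geq1$ is an integer with $i^2+i+1<d$,
then no weakly 3-divisible set has
$$\tfrac13\,i\,d(d-1)<n<\tfrac13(i+1)\,d(d-i-1).$$
For $3|d$ the right-hand value occurs.

\item For a 3-divisible set $a\equiv b$ mod $3$. Sextics with $18$ cusps
are the case $n=d^3/12$. Either $(a,b)=(3,0)$, and Theorem B~a) gives the
first equation of Barth and Rams, or $p,q$ are the two planes that occur in
their second equation.

\item Quartics with $6$ cusps are the case $n=3d^3/32$. If $(a,b)=(3,0)$,
Theorem B~b) gives the residual quadric. If $(a,b)=(1,1)$, it comes from
Theorem B~a), since $hf=(hp+v^3)(hq+u^3)-(uv)^3$.
\end{itemize}

We do not determine the best bound for $m>3d/4$. The cubic with three cusps
and the quintics with twelve lie just above $3d^3/32$, so for them our
results do not replace \cite{T} and \cite{BR1}.

The proof writes $D$ modulo $H$ as a difference of two curves, chosen to
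maximize a discriminant, and bounds the genus of these curves. It rests on
tilt stability and on Macr\`\i's inequality \cite{M}. Tilt stability was
applied to sheaves pushed forward from a surface by Schmidt and Sung
\cite{SS} and by Feyzbakhsh and Thomas \cite{FT}, and to the genus of space
curves by Macr\`\i\ and Schmidt \cite{MS}.

\medskip
{\em Conventions:} We work over ${\mathbb C}$. Divisors on $Y$ are Weil
divisors, and effective ones are also viewed as subschemes of $\PP_3$.
Chern characters are taken on $\PP_3$ and identified with rational numbers.
The degree of a scheme of dimension $\le1$ is that of its one-dimensional
part.

\section{Space curves}

This section provides two bounds for $\ch_3$. For a subscheme
$W\subset\PP_3$ of dimension $\le1$ and degree $w$ put
$$\gamma(W):=2\,\ch_3(I_W)=4w-2\chi(\OO_W).$$
A complete intersection of type $(\sigma,\tau)$ has
$\gamma=(\sigma+\tau)w$.

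We recall tilt stability from \cite{BMT,BMS}; see also the summaries in
\cite[\S2]{MS} and \cite[\S2]{S}. For real $\beta$, the abelian category
${\rm Coh}^\beta$ consists of the complexes $B$ with cohomology in degrees
$-1,0$ such that the non-zero subsheaves of ${\cal H}^{-1}(B)$ have slope
$\le\beta$ and the non-zero quotients of ${\cal H}^0(B)$ have slope
$>\beta$. Torsion sheaves have slope $+\infty$. Put
$\ch^\beta=e^{-\beta H}\ch$. For $\alpha>0$, semistability in
${\rm Coh}^\beta$ refers to the tilt slope
$(\ch_2^\beta-\frac12\alpha^2\ch_0)/\ch_1^\beta$.

We use it for two types of sheaves $E$, along semicircles
$(\beta+y)^2+\alpha^2=\rho^2$ with $\rho>0$.

\begin{itemize}
\item {\em Type 0:} $E$ is pure of dimension two and semistable for
$\ch_2/\ch_1$. We put $j=\ch_1(E)$ and $y=-\ch_2(E)/j$.
\item {\em Type 1:} $E=I_W$ with $w>0$. We put $y=\sqrt{\rho^2+2w}$.
\end{itemize}

The tilt slope of $E$ on the semicircle is $-y-\beta$. If an object $A$ of
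rank $r>0$ has this tilt slope too, then
\begin{equation}\label{radius}
\rho^2=\Bigl(\frac{\ch_1(A)}r+y\Bigr)^2-\frac{{\rm disc}(A)}{r^2},
\qquad {\rm disc}:=\ch_1^2-2\,\ch_0\ch_2 .
\end{equation}
We need the following known facts.

\begin{itemize}
\item[(T1)] $E$ is semistable at all points of a semicircle or at none. The
radii for which it is semistable form a closed subset of $(0,\infty)$
containing all large numbers.

\item[(T2)] Call a semicircle a {\em wall} if $E$ is semistable on it, but
unstable on smaller semicircles arbitrarily close to it. Along a wall there
is an exact sequence $0\to A\to E\to B\to0$ in ${\rm Coh}^\beta$ of
semistable objects of equal tilt slope, with $(\ch_0,\ch_1,\ch_2)$ of $A$
and of $E$ not proportional.

\item[(T3)] (Macr\`\i\ \cite{M}.) If $E$ is semistable on a semicircle,
then $\ch_3^{-y}(E)\le\frac16\rho^2\ch_1^{-y}(E)$. Explicitly,
$$2\,\ch_3(E)\le jy^2+\tfrac13j\rho^2\quad\mbox{(type 0)},\qquad
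\gamma(W)\le\tfrac43yw\quad\mbox{(type 1)}.$$

\item[(T4)] (\cite[\S3]{H}.) A reflexive sheaf of rank two on $\PP_3$ has
$c_1^2\le4c_2$ if it is slope-semistable, and $c_1^2<4c_2$ if it is
slope-stable.
\end{itemize}

The inequalities in the next two lemmas are in \cite{MS}. We give the
arguments because we need the boundary cases. Put $\beta_\pm=-y\pm\rho$.

\begin{lemm}\label{walls}
On a wall, $A$ is a sheaf of rank $r\geq1$. Its torsion subsheaf
$A_{\rm tor}$ is zero or has $\ch_1>0$, and
\begin{equation}\label{rank}
r\beta_++\ch_1(A_{\rm tor})\le\ch_1(A)\le(r-{\rm rk}\,E)\beta_-+\ch_1(E).
\end{equation}
So $2r\rho\le j$ for type 0, and $(2r-1)\rho\le y$ for type 1. If
$\rho\geq j/4$, respectively $\rho\geq y/3$, we can choose $A$ of rank one.
\end{lemm}

Proof. The cohomology sequence shows that $A$ is a sheaf, and that the
non-zero map $A\to E$ has the torsion-free kernel $K={\cal H}^{-1}(B)$.
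So $A_{\rm tor}$ embeds in $E$. Rank zero is therefore impossible for type
1, and for type 0 it would give proportional Chern characters. Letting
$\beta$ tend to the ends of the semicircle, we see that all quotients of
$A$ have slope $\geq\beta_+$, and that $\ch_1(K)\le\beta_-\,{\rm rk}\,K$.
This gives (\ref{rank}).

Under the last hypothesis $r\le2$, and $r=2$ forces $\ch_1(A)=2\beta_+$.
Then $A$ is torsion-free and slope-semistable, and ${\rm disc}(A)=0$ by
(\ref{radius}). By (T4) its double dual is not slope-stable. So $A$ is an
extension of two torsion-free sheaves of rank one and slope $\beta_+$.
Since ${\rm disc}(A)=0$, both are twisted ideal sheaves of finite schemes.
They are semistable in ${\rm Coh}^\beta$ with the tilt slope of $E$, and we
replace $A$ by the one that is a subsheaf. \qed

\begin{lemm}\label{rankzero}
A sheaf $E$ of type 0 satisfies $2\,\ch_3(E)\le jy^2+j^3/12$. If equality
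holds and $E$ is Cohen--Macaulay, then $y-j/2$ is an integer and
$H^0(E(y-j/2))\neq0$.
\end{lemm}

Proof. No wall has radius $>j/2$, so (T3) applies with $\rho=j/2$. In case
of equality, (T3) shows that this semicircle is a wall. By (\ref{rank}) and
(\ref{radius}), $A=I_\Sigma(j/2-y)$ with $\Sigma$ finite. The map $A\to E$
extends over $\Sigma$ because $E$ has depth two. \qed

Next comes a bound of Halphen type for curves that may be reducible or
non-reduced. The method is that of \cite{MS}, where integral curves are
treated. A bound for non-integral curves under different hypotheses is
\cite[Cor.~3.7]{DRS}.

\begin{prop}\label{halphen}
Let $W$ have degree $w>0$, and let $\lambda\geq2\sqrt w$ be real. Assume
that
$$\deg(W\cap S)\le j(\lambda-j)$$
for every surface $S$ of degree $j\le\lambda/2$. Then
$\gamma(W)\le\lambda w$. If $\gamma(W)=\lambda w$, then the assumed
inequality is an equality for some such $S$.
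\end{prop}

Proof. Let $y=y(W)$ be the least number $\geq\frac32\sqrt w$ such that
$I_W$ is semistable on its semicircle with centre $-y$. The condition
$y\geq\frac32\sqrt w$ means $\rho\geq y/3$. Put $y(W)=0$ if $w=0$. We prove
the following by induction on $w$.

{\em Let $\lambda,t\geq0$. If $w\le\lambda^2/4+t$, and
$\deg(W\cap S)\le j(\lambda-j)+t$ for all $S$ of degree $j\le\lambda/2$,
then}
\begin{equation}\label{slack}
\gamma(W)\le\lambda w+t\cdot\max(0,2y-\lambda).
\end{equation}

For $w=0$ we have $\gamma(W)\le0$. Let $w>0$. If $2y\le\lambda$, then (T3)
gives (\ref{slack}) with strict inequality. So let $2y>\lambda$. Since
$t\geq w-\lambda^2/4$, the right side of (\ref{slack}) is at least
$2yw-\psi(\lambda)$, where
$$\psi(\lambda):=\tfrac14\lambda^2(2y-\lambda).$$
On $[0,4y/3]$ the function $\psi$ increases strictly to $8y^3/27$, its
maximum for $\lambda\geq0$.

If the semicircle is not a wall, then $y=\frac32\sqrt w$, and (T3) on a
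smaller semicircle gives $\gamma(W)<\frac43yw=2yw-8y^3/27$. Again
(\ref{slack}) is strict.

Assume now that it is a wall. By lemma~\ref{walls} we may take
$A=I_{W'}(-j)$, embedded in $I_W$ by the equation of a surface $S$ of
degree $j$. The quotient $B$ is a semistable torsion sheaf of finite tilt
slope. So $j>0$, and $B$ is of type 0 with the same $y$. As $B$ is pure, it
is the ideal sheaf of $W\cap S$ in $S$, and $W'$ is the residual scheme of
$W$ with respect to $S$. Put $\mu=y+j/2$, $w'=\deg W'$ and
$$w_1:=\deg(W\cap S)=w-w'=j(y-j/2)=j(\mu-j).$$
Lemma~\ref{rankzero} for $B$ gives
\begin{equation}\label{step}
\gamma(W)\le\gamma(W')+2jw'+\mu w_1 .
\end{equation}
From $-j\geq\beta_+$ we get $j\le y-\rho\le2y/3$, so $w'<w$. If $w'>0$,
then $I_{W'}$ is semistable on its semicircle with centre $-(y-j)$ and
radius $\rho\geq(y-j)/3$. Hence $y(W')\le y-j$.

{\em Case 1: $j>\lambda/2$.} By (T3), $\gamma(W')\le2(y-j)w'$. So
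(\ref{step}) gives
$$2yw-\gamma(W)\geq j(y-j/2)^2\geq2j^2(y-j)=\psi(2j)>\psi(\lambda),$$
and (\ref{slack}) is strict.

{\em Case 2: $j\le\lambda/2$.} Put $\lambda'=\lambda-2j$ and
$t'=t+j(\lambda-j)-w_1=t+j(\lambda-\mu)\geq0$. Then
$w'\le\lambda'^2/4+t'$. For a surface $S'$ of degree $j'\le\lambda'/2$,
$$\deg(W'\cap S')=\deg(W\cap(S+S'))-w_1\le j'(\lambda'-j')+t'.$$
By induction $\gamma(W')\le\lambda'w'+t'(2y-\lambda)$. Inserting this in
(\ref{step}) gives
$$\gamma(W)\le\lambda w+t(2y-\lambda)-j(\lambda-\mu)^2 .$$

This proves (\ref{slack}). For $w>0$, equality can occur only in case 2
with $\mu=\lambda$, that is, with $w_1=j(\lambda-j)$. Now take $t=0$. \qed

\section{Contact surfaces}

Here we prove Theorem A. Since $Y$ is a normal hypersurface, a rational
section of $\OO_Y(j)$ without poles is the restriction of a form. For
coprime forms $P,Q$ not divisible by $f$, B\'ezout's theorem gives
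\begin{equation}\label{bezout}
\deg\min(\dv P,\dv Q)\le\deg P\cdot\deg Q .
\end{equation}
Each of the $n$ cusps contributes $-1/3$ to the Riemann--Roch formula,
compare \cite[\S1]{BR1}. So for $D'\sim\pm D+jH$ of degree $td$,
\begin{equation}\label{rr}
\chi(\OO_Y(D'))=\chi(\OO_Y)+\tfrac12dt(t-d+4)-\tfrac13n .
\end{equation}

A {\em presentation} is a pair $(W,Z)$ of effective divisors with
$W-Z\sim D+jH$ for some integer $j$. We write $w,z$ for their degrees and
put
$$k:=\frac{w-z}d,\qquad \Phi(W):=dw-\gamma(W).$$
Then $3k$ is an integer and $3(W-Z)\sim3kH$.

\begin{lemm}\label{basic}
If $W$ and $Z$ have no common component, then
$$\tfrac23n\geq dk^2+\Phi(W)+\Phi(Z).$$
\end{lemm}

Proof. In the exact sequence
$0\to\OO_Y(-W)\to\OO_Y(Z-W)\oplus\OO_Y\to\OO_Y(Z)$ the last map has a
cokernel of finite length. By Serre duality
$\chi(\OO_Y(Z))=\chi(\OO_Y)-\chi(\OO_Z)-(d-4)z$. Therefore
$$\chi(\OO_Y(Z-W))\le\chi(\OO_Y)-\chi(\OO_W)-\chi(\OO_Z)-(d-4)z .$$
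Apply (\ref{rr}) with $t=-k$. \qed

For $N=2,3$ we attach to a presentation the number
$$\Delta_N:=(d+Nk)^2-4Nw=(d-Nk)^2-4Nz=d^2+N^2k^2-2N(w+z).$$
Call a presentation {\em $N$-maximal} if it maximizes $\Delta_N$ among all
presentations with $N|k|\le d$, and this maximum is positive. On these
presentations $9\Delta_N$ is an integer $\le36d^2$, so an $N$-maximal one
exists as soon as one of them has $\Delta_N>0$.

\begin{lemm}\label{maximal}
Let $(W,Z)$ be $N$-maximal and put
$$c=\sqrt{\Delta_N},\qquad\sigma=\frac{d+Nk-c}N,\qquad
\tau=\frac{d+Nk+c}4 .$$
Then $W$ and $Z$ have no common component, $\sigma\geq0$, $w=\sigma\tau$,
and
$$\Phi(W)\geq\sigma\tau(d-\sigma-\tau).$$
If equality holds and $0<\sigma\le\tau$, then $W$ lies on a surface of
degree $\sigma$. The same is true for $Z$, with $-k$ in place of $k$.
\end{lemm}

Proof. Removing a common component would increase $\Delta_N$. The relations
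$\sigma\geq0$ and $w=\sigma\tau$ follow from the definitions. Assume $w>0$
and put $\lambda=\sigma+\tau\geq2\sqrt w$.

Let $S$ be a surface of degree $j\le\sigma$. As $\sigma<d$, it cuts out a
divisor $S.Y$. Put $W_1=\min(W,S.Y)$, of degree $w_1=\deg(W\cap S)$. Then
$(W-W_1,\,Z+S.Y-W_1)$ is a presentation with $k$ replaced by $k-j$, and
$N|k-j|\le d$. Maximality gives $(d+Nk-Nj)^2+4Nw_1\le(d+Nk)^2$, so
$$w_1\le j\bigl(\tau+\tfrac N4(\sigma-j)\bigr)\le j(\lambda-j).$$
The last inequality is strict for $j<\sigma$. For $\sigma<j\le\lambda/2$ we
have $\deg(W\cap S)\le w<j(\lambda-j)$. So proposition~\ref{halphen}
applies. In case of equality it gives a surface of degree $j=\sigma$ with
$w_1=w$. \qed

\begin{lemm}\label{start}
If $n\le3d^3/32$, then there is a 3-maximal presentation, and it has
$\Delta_3\geq d^2/16$.
\end{lemm}

Proof. Let $D$ have degree $td$. The sheaf $E=\OO_Y(D)$ is of type 0 with
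$j=d$ and $y=d/2-t$. By (\ref{rr}),
\begin{equation}\label{chthree}
2\,\ch_3(E)=dy^2+\tfrac1{12}d^3-\tfrac23n .
\end{equation}
By (T3), $E$ can be semistable only for $\rho^2\geq d^2/4-2n/d\geq d^2/16$.
So there is a wall with $\rho\geq d/4$, and we choose $A$ of rank one.
Non-zero torsion in $A$ would embed in $E$ and have $\ch_1=d$,
contradicting (\ref{rank}). Hence $A=I_C(i)$ with $\dim C\le1$.

The map $A\to E$ is multiplication by a rational section of $\OO_Y(D-iH)$.
Let $W$ and $Z$ be its divisors of zeros and poles. The poles are cancelled
by $I_C\cdot\OO_Y$, so $z\le\deg C$. We have $k=t-i$ and $i+y=d/2-k$. Now
(\ref{rank}) gives $|k|\le d/2-\rho$, and (\ref{radius}) gives
$$\Delta_2=(d-2k)^2-8z\geq4\rho^2\geq d^2/4 .$$

We may therefore pass to a 2-maximal presentation, again called $(W,Z)$,
with $x:=(d-\sqrt{\Delta_2})/2\le d/4$. In lemma~\ref{maximal} we have
$\sigma=x\pm k$ and $\tau=(d-x\pm k)/2$, the signs referring to $W$ and
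$Z$. In particular $|k|\le x$, so $3|k|\le d$. Also $w+z=x(d-x)+k^2$, so
$$\Delta_3=d^2-6x(d-x)+3k^2 .$$
Lemmas~\ref{basic} and \ref{maximal} give
$$x\bigl((d-x)^2-k^2\bigr)\le\tfrac43n\le\tfrac18d^3 .$$
Put $\xi=x/d$. If $\xi\le3/16$, then
$\Delta_3/d^2\geq1-6\xi(1-\xi)\geq11/128>1/16$. If $3/16\le\xi\le1/4$, we
use the last displayed inequality to bound $k^2$ from below, and obtain
$$\frac{\Delta_3}{d^2}\geq(2-3\xi)^2-\frac3{8\xi}
=\frac1{16}+\frac{3(4\xi-1)(12\xi^2-13\xi+2)}{16\xi}\geq\frac1{16},$$
because both factors in brackets are $\le0$ on this interval. \qed

The passage from curves to surfaces uses an unstable sheaf of rank two, as
in Lazarsfeld's treatment of pencils on complete intersection curves
\cite{L1}.

\begin{prop}\label{exist}
If $n\le3d^3/32$, then $m\le3d/4$ and $12n\geq dm(3d-2m)$. If the latter is
an equality, then $D$ or $-D$ has a presentation $(W,0)$ such that
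$3W\sim mH$ and $W$ lies on a surface of degree $2m/3$.
\end{prop}

Proof. Take a 3-maximal presentation and put
$M=d-\sqrt{\Delta_3}\le3d/4$. The sections with divisors $3W$ and $3Z$
define a map
$$\OO_{\PP_3}\oplus\OO_{\PP_3}(3k)\to\OO_Y(3W)$$
whose cokernel has finite length. Its kernel $K$ is reflexive of rank two.
From $\ch_2(\OO_Y(3W))=3w-d^2/2$ we find that $K$ has
$$c_1=3k-d,\qquad c_1^2-4c_2=\Delta_3>0.$$
By (T4) there is a saturated subsheaf $\OO(-i)\subset K$ with $c_1+2i<0$.
The quotient is a twisted ideal sheaf of a scheme $C$ of dimension $\le1$,
and $\Delta_3=(c_1+2i)^2-4\deg C$. Hence $2i+3k\le M$.

The inclusion is given by forms $Q$ and $-P$ of degrees $i$ and $i+3k$.
Both degrees are less than $d$, because $2i<d-3k$ and $3|k|\le d$. If one
form were zero, the other would vanish on $Y$ and be zero too. So both are
non-zero, and $\dv P-\dv Q=3(W-Z)$. Reducing exponents modulo $3$ gives a
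contact pair. Thus $m\le M$.

Put $a_*=(M+3k)/2$ and $b_*=(M-3k)/2$. In lemma~\ref{maximal} we have
$(\sigma,\tau)=(\frac23a_*,\frac12(d-b_*))$ for $W$ and
$(\sigma,\tau)=(\frac23b_*,\frac12(d-a_*))$ for $Z$. So $a_*,b_*\geq0$, and
lemma~\ref{basic} gives
\begin{eqnarray*}
12n&\geq&2d(a_*-b_*)^2+a_*(d-b_*)(3d-4a_*+3b_*)
        +b_*(d-a_*)(3d-4b_*+3a_*)\\
&=&dM(3d-2M)+Ma_*b_* .
\end{eqnarray*}
The function $M(3d-2M)$ increases strictly for $M\le3d/4$. This proves the
inequality.

If equality holds, then $M=m$ and, after possibly changing the sign of $D$,
$b_*=0$. So $Z=0$ and $3k=m$. Moreover equality holds for $W$ in
lemma~\ref{maximal}, with $\sigma=2m/3\le d/2=\tau$. \qed

For pairs of degree at most $d/2$ the bound can be improved.

\begin{prop}\label{sharp}
Let $(p,q)$ be a contact pair of degrees $a,b$ with $a+b\le d/2$. Let $W$
and $Z$ be the positive and negative parts of $\frac13(\dv p-\dv q)$. Then
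$$n\geq\tfrac13(a+b)(d-a)(d-b).$$
If equality holds and $a>0$, then some form of degree $(d-b)/3$, not
divisible by $p$, vanishes on $W$. The symmetric statement holds for $Z$ if
$b>0$.
\end{prop}

Proof. By (\ref{bezout}), the number
$\kappa:=\frac13(ab-\deg\min(\dv p,\dv q))$ is non-negative. We have
$$w=\tfrac13a(d-b)+\kappa,\qquad z=\tfrac13b(d-a)+\kappa,\qquad
k=\tfrac13(a-b).$$
We claim that
\begin{equation}\label{claim}
\Phi(W)\geq\tfrac19a(d-b)(2d-3a+b)+\tfrac13\kappa(d-4a).
\end{equation}
Together with the symmetric inequality for $Z$ and lemma~\ref{basic}, this
gives
$$n\geq\tfrac13(a+b)(d-a)(d-b)+\kappa(d-2a-2b).$$
So it suffices to prove (\ref{claim}) and to analyse its equality case.
For $a=0$ both sides are zero. Let $a>0$.

Let $T=I_W/(p)$ be the ideal sheaf of $W$ in the surface $p=0$. It is
Cohen--Macaulay, since $W$ has no isolated or embedded points. Let
$T=T^0\supset\dots\supset T^l=0$ be its Harder--Narasimhan filtration for
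$\ch_2/\ch_1$. The factor $T^{i-1}/T^i$ is of type 0, say with $\ch_1=a_i$
and $\ch_2=-a_iy_i$, where $y_1>\dots>y_l$. Put
$$A_i=a_1+\dots+a_i,\qquad x_i=\tfrac12(A_{i-1}+A_i),\qquad
\theta(x)=x(d-x).$$
Then $w=\sum a_i(y_i-x_i)$. Since $\gamma(W)=2\,\ch_3(T)-a^3/3$ and
$a^3/3=\sum(a_ix_i^2+a_i^3/12)$, lemma~\ref{rankzero} gives
\begin{equation}\label{hn}
\Phi(W)\geq\sum a_i\bigl(\theta(y_i)-\theta(x_i)\bigr).
\end{equation}

Next we bound the $y_i$. Fix $i$. As $p$ is square-free, there is a
factorization $p=p'p''$ with $\deg p'=A_i$ such that $T/T^i$ is the image
of $T$ in $\OO_{\PP_3}/(p')$. Comparing $\ch_2$ gives
$$w_i:=\deg\min(W,\dv p')=\sum_{j\le i}a_j(y_j-x_j).$$
Let $\mu',\mu'',\nu$ be the orders of $p',p'',q$ along a prime divisor of
$Y$. There $W$ has multiplicity $\omega=\max(0,(\mu'+\mu''-\nu)/3)$, and
\begin{eqnarray*}
3\min(\omega,\mu')&\le&\mu'+2\min(\mu',\mu''),\\
3(\omega-\min(\omega,\mu'))&\geq&\mu''-2\min(\mu',\mu'')-\min(\nu,\mu'').
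\end{eqnarray*}
Indeed, the first line is trivial if $\mu'\le\mu''$, and otherwise follows
from $3\omega\le\mu'+\mu''$. The second is trivial unless
$\mu',\nu<\mu''$, and then follows from $3\omega\geq\mu'+\mu''-\nu$. Taking
degrees and using (\ref{bezout}), we get
\begin{equation}\label{two}
3w_i\le A_i(d+2a-2A_i),\qquad 3(w-w_i)\geq(a-A_i)(d-b-2A_i).
\end{equation}
The first inequality, for $i=1$, shows $y_1<(d+2a)/3$. Put
$y_i^0=(d-b+2a-x_i)/3$ and $\delta_i=y_i-y_i^0$. Then
$\sum a_j\delta_j=\kappa$, and the second inequality in (\ref{two}) says
that $\sum_{j>i}a_j\delta_j\geq0$.

Now $\theta(y_i)-\theta(y_i^0)=\delta_i(d-2y_i)+\delta_i^2$, and $d-2y_i$
increases with $i$. Summation by parts gives
$$\sum a_i\bigl(\theta(y_i)-\theta(y_i^0)\bigr)\geq\kappa(d-2y_1)
\geq\tfrac13\kappa(d-4a),$$
where the last inequality is strict if $\kappa>0$. With the weights $a_i$,
the $x_i$ have mean $a/2$, and the $y_i^0$ have mean $a/2+(d-b)/3$ and one
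ninth of the variance. Hence
$$\sum a_i\bigl(\theta(y_i^0)-\theta(x_i)\bigr)
=\tfrac19a(d-b)(2d-3a+b)+\tfrac89\sum a_i(x_i-a/2)^2 .$$
Adding the last two formulas and using (\ref{hn}) proves (\ref{claim}).

Equality forces $\kappa=0$, $l=1$, and equality for $T$ in
lemma~\ref{rankzero}. So $T$ has a non-zero section in degree
$y_1-a/2=w/a=(d-b)/3$. It lifts to the required form. \qed

\begin{lemm}\label{unique}
If the degrees of the four forms in two contact pairs for $D$ add up to
less than $d$, then the pairs agree up to constant factors.
\end{lemm}

Proof. Let the pairs be $(p,q)$ and $(\tilde p,\tilde q)$. Reduce the
exponents of $p\tilde q/(q\tilde p)$ modulo $3$. This gives coprime
square-free forms $P,Q$ with $\deg P+\deg Q<d$, and we must show that both
are constant. On $Y$ the quotient $P/Q$ is the cube of a rational section
of some $\OO_Y(j)$. So $PQ^2=G^3$ on $Y$, for a form $G$ of degree $<2d/3$.

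Write $Q=Q'Q''$ with $Q'=\gcd(G,Q)$, and let $b',b''$ be the degrees. Then
$Q''$ is coprime to $Q'$ and to $G/Q'$. If $Q',Q''$ have orders
$\mu',\mu''$ along a prime divisor, then $G/Q'$ has order at least
$\max(0,(2\mu''-\mu')/3)$. So both $G/Q'$ and $Q''$ have order at least
$\frac23(\mu''-\min(\mu',\mu''))$. Applying (\ref{bezout}) twice gives
$$b''(\deg G-b')\geq\tfrac23b''(d-b').$$
Hence $b''=0$, and $Q$ divides $G$. The relation $P=Q\cdot(G/Q)^3$ on $Y$
has degree $<d$, so it holds identically. This forces $P$ and $Q$ to be
constant. \qed

{\em Proof of Theorem A.} Part a) is proposition~\ref{sharp}. Parts b) and
c) follow from proposition~\ref{exist}, since the bound in b) is at most
$3d^3/32$. Uniqueness is lemma~\ref{unique}.

Finally, $\frac13(\dv p-\dv q)$ is not Cartier at the $n$ cusps, so they
lie on its support, a curve of degree at most $md/3$. A general polar of
$Y$ has degree $d-1$ and passes through the cusps. It contains no component
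of this curve, because $Y$ has isolated singularities. So
$n\le md(d-1)/3$. \qed

\section{Equations}

We now turn the contact surfaces into equations, and then construct the
surfaces of Theorem C.

\medskip
{\em Proof of Theorem B.} a) Let $v$ be the form of degree $(d-b)/3$ given
by proposition~\ref{sharp}. Then $\dv(qv^3)\geq\dv q+3W\geq\dv p$. So
$qv^3$, which has degree $d$, is congruent modulo $p$ to a constant
multiple of $f$. The constant is not zero, since $p$ is square-free, is
coprime to $q$, and does not divide $v$. After rescaling $v$ we have
$f\equiv qv^3$ mod $p$. For $b=0$ this is the assertion. For $b>0$ we get
$f\equiv pu^3$ mod $q$ in the same way, and then $pq$ divides
$f-pu^3-qv^3$.

b) Here $n\le3d^3/32$. By proposition~\ref{exist} there are forms $s'$ of
degree $m$ and $s$ of degree $2m/3$ with $\dv s'=3W$ and $\dv s\geq W$. So
$s^3/s'$ agrees on $Y$ with a form $s''$ of degree $m$, and $f$ divides
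$s's''-s^3$. The form $s'$ is square-free, for otherwise reduction of its
exponents would give a contact pair of degree $<m$. If $s's''-s^3$ were
zero, then $s'$ would divide $s$, which has smaller degree.

c) Let $G$ be the surface $p=0$. For small rational $\varepsilon>0$ let
${\cal J}$ be the multiplier ideal of
$$\Gamma=(\tfrac13+\varepsilon)Y+(1-\varepsilon)G .$$
It defines a scheme of dimension $\le1$. By Nadel's theorem
\cite[Thm.~9.4.8]{L2}, $H^i({\cal J}(t))=0$ for $i>0$ and
$t+4>\deg\Gamma$. With $j=\lfloor d/3\rfloor+a-1\geq0$ this gives
$H^1({\cal J}(j-1))=H^2({\cal J}(j-2))=0$. Also
$H^3({\cal J}(j-3))=H^3(\OO_{\PP_3}(j-3))=0$. So ${\cal J}$ is $j$-regular,
and ${\cal J}(j)$ is globally generated. Choose a section $g$ of it that is
coprime to $pf$.

Let $C$ be a component of $\dv p$, of multiplicity $\mu$. At a general
point of $C$ take local coordinates with $Y=\{x_2=0\}$ and
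$C=\{x_1=x_2=0\}$. Let ${\rm val}$ be the monomial valuation with weights
$1,\mu,0$. Its log discrepancy is $1+\mu$. Since $p\in(x_1^\mu,x_2)$, we
have ${\rm val}(\Gamma)\geq4\mu/3$. By the definition of ${\cal J}$,
$${\rm ord}_C(g|_Y)\geq{\rm val}(g)>{\rm val}(\Gamma)-1-\mu\geq\mu/3-1 .$$
So $g$ has order at least $\lfloor\mu/3\rfloor$ along $C$. The order of $q$
along $C$ is congruent to $\mu$ modulo $3$, hence is at least
$\mu-3\lfloor\mu/3\rfloor$. Therefore $qg^3/p$ agrees on $Y$ with a form
$h$, and $ph-qg^3=rf$ for some form $r$. Here $r\neq0$, because $p$ does
not divide $qg^3$. With $s'=pq^2$, $s''=h$ and $s=qg$ we obtain
$$s's''-s^3=q^2r\cdot f,\qquad\deg(q^2r)=3j+3b-d\le3m-3 .$$
Finally $\deg s'=a+2b\le3m/2$. If $n\le3d^3/32$, then
proposition~\ref{exist} gives $12n\geq\frac32d^2m$, that is,
$m\le8n/d^2$. \qed

For the examples we use that a general section of a globally generated
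bundle is transversal to finitely many given smooth locally closed
subvarieties of the total space.

\medskip
{\em Proof of Theorem C~a).} For $b=0$ take $f=ph-g^3$ with general forms,
as in \cite[\S1.1]{BR2}. The singularities are the $a(d-a)d/3$ cusps
$p=h=g=0$, and $D$ is the curve $p=g=0$.

For $b>0$ take $f=pu^3+qv^3+pqh$ with general forms. As a hypersurface in
the five variables $p,q,u,v,h$, this is singular exactly along
$$p=v=u^3+qh=0\qquad\mbox{and}\qquad q=u=v^3+ph=0 .$$
General forms avoid the locus $p=q=u=v=0$, which has codimension four. So
$q\neq0$ on the first set, and $f=p(u^3+qh)+qv^3$ shows that it consists of
$a(d-a)(d-b)/3$ cusps. Likewise the second consists of $b(d-a)(d-b)/3$
cusps. We have $\dv p-\dv q=3(W-Z)$ with $W=\{p=v=0\}$ and $Z=\{q=u=0\}$,
and $D=W-Z$ fails to be Cartier exactly at these points.

In both cases $m=a+b$ by lemma~\ref{unique}. \qed

The remaining examples come from binary cubics, the data which describe
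triple covers in \cite{Mi}. For $d=4$ their determinantal equation is the
one found by Rams \cite{R}.

\medskip
{\em Proof of Theorem C~b) and c).} Let ${\cal N}$ be a null-correlation
bundle. It has $c_1=0$ and $c_2=1$, and ${\cal N}(1)$ is globally
generated. Moreover $H^0({\cal N})=0$, and $H^1({\cal N}(i))=0$ for
$i\neq-1$. Put
$$V=\OO(k)\oplus\OO(d/2-k),\ \ d/6\le k\le d/4,\ \mbox{ in case b)},
\qquad V={\cal N}(d/4)\ \mbox{ in case c)}.$$
In both cases $\det V=\OO(d/2)$, and $S^3V(-d/2)$ is globally generated.
Choose a general section $C$ of the latter bundle. Locally it is a cubic
form $c_0\xi_1^3+3c_1\xi_1^2\xi_2+3c_2\xi_1\xi_2^2+c_3\xi_2^3$ on $V^*$.
Its Hessian is a section of $S^2V$ with coefficients
$$h_0=c_0c_2-c_1^2,\qquad h_1=c_0c_3-c_1c_2,\qquad h_2=c_1c_3-c_2^2,$$
and its discriminant $\delta=h_1^2-4h_0h_2$ is a form of degree $d$. With a
general form $e$ of degree $d/2$ we define
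$$Y:\quad e^2-\delta=0 .$$

{\em The singularities.} The section $C$ vanishes nowhere. Away from the
origin, the discriminant hypersurface of binary cubics is singular exactly
along the cubes, where it is transversally an ordinary plane cusp. So $Y$
is smooth except for cusps at the points $e=h_0=h_1=h_2=0$. Also the
surface $\delta=0$ is reduced and analytically irreducible at each point.
Hence $\delta$ is irreducible.

{\em The divisor class.} The matrix
$$\Pi=\begin{pmatrix}h_0&(h_1+e)/2\\(h_1-e)/2&h_2\end{pmatrix}$$
defines a bilinear form on $V^*$ with determinant $(e^2-\delta)/4$. It
vanishes exactly at the cusps. Since $V=V^*(d/2)$, the form and its
transpose give exact sequences on $\PP_3$
\begin{equation}\label{res}
0\to V^*(-\tfrac d2)\to V^*\stackrel{U}{\to}F\to0,\qquad
0\to V^*(-\tfrac d2)\to V^*\stackrel{U'}{\to}F'\to0 .
\end{equation}
Here $F$ and $F'$ are reflexive of rank one on $Y$, and invertible exactly
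off the cusps. There $\Pi(\xi,\eta)=U(\xi)U'(\eta)$ identifies $F'$ with
$F^{-1}$.

Consider the quadratic map $\varphi:V^*\to V^*$ given by
$\varphi=\frac13(-\partial C/\partial\xi_2,\partial C/\partial\xi_1)$. At a
point of $Y$ with $\delta\neq0$ we can choose coordinates of determinant
one with $c_1=c_2=0$ and $e=c_0c_3$. Then we may take $U=\xi_1$ and
$U'=e\xi_2$, and we find
$$U'\circ\varphi=ec_0\cdot U^2,\qquad
U\circ\varphi=-c_3e^{-2}\cdot U'^2 .$$
The two factors have product $-1$. By continuity, on the whole smooth locus
$U'\circ\varphi$ and $U\circ\varphi$ are multiples of $U^2$ and $U'^2$, by
factors with product $-1$. So we have an isomorphism $F^2\cong F^{-1}$
there, under which $U(\xi)^2=U'(\varphi(\xi))$. Thus $F=\OO_Y(D)$ with
$3D\sim0$, and the cusps form a 3-divisible set.

Computing $\ch_3(F)$ from (\ref{res}) and comparing with (\ref{chthree})
gives $n=\frac32d\,c_2(V)$. This is $\frac1{12}d\cdot3k\cdot(3d-6k)$ in
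case b), and $\frac3{32}d^3+\frac32d$ in case c).

{\em The contact degree.} In case b) the sheaf $F(k)$ has a non-zero
section. Its cube is a form of degree $3k$, so $m\le3k$. It remains to
exclude a contact pair $(p,q)$ with $a+b<3k$ in case b), and with
$a+b\le3d/4$ in case c).

Changing the sign of $e$ interchanges $F$ and $F'$, so we may assume
$b\le a$. Put $t=(a+2b)/3$ and $t'=(2a+b)/3$. There is a section $u$ of
$F(t)$ with $u^3=pq^2$. Then $v=u^2/q$ has cube $p^2q$, so it is a regular
section of $F'(t')$. Since $t,t'\le d/2$, the groups $H^1(V^*(t-d/2))$ and
$H^1(V^*(t'-d/2))$ vanish. So $u=U(\xi)$ and $v=U'(\eta)$ for sections
$\xi$ of $V^*(t)$ and $\eta$ of $V^*(t')$.

The section $\varphi(\xi)-q\eta$ is killed by $U'$. As $2t\le a+b$, we have
$H^0(V^*(2t-d/2))=0$, and hence $\varphi(\xi)=q\eta$ on $\PP_3$. Along each
component of $q=0$, therefore, either $\xi$ vanishes or $C$ has a multiple
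root. The latter is impossible, because $\delta$ is irreducible of degree
$d>b$. So $q$ divides $\xi$, and $p/q=(u/q)^3$ agrees on $Y$ with a form.
As $a<d$, this means that $q$ divides $p$, so $b=0$.

Now $\xi$ is a non-zero section of $V^*(a/3)$. This requires $a\geq3k$ in
case b) and $a>3d/4$ in case c), a contradiction. \qed

\end{document}
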